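# Sharp dispersion thresholds for the collapsed snaking of stable dark and bright Kerr solitons with quartic-quadratic dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical continuation indicates that fourth-order dispersion lets bright solitons coexist with dark ones in normally dispersive Kerr cavities, and that both undergo collapsed snaking. We prove this for the Lugiato-Lefever equation at detunings $\Delta$ slightly above the onset of bistability, and we locate the transition. A stable Maxwell front exists for every value of the quartic coefficient $d_4>0$. The dark and bright solution curves snake, and carry infinitely many stable solitons, exactly when $d_4$ exceeds a threshold. Both thresholds are asymptotic to $1/[8(\Delta-\sqrt3)]$, and the dark one is lower. We also obtain the exact rate of collapse, and a locking criterion that holds at any detuning under hypotheses on a single front.

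## I. Introduction

A driven Kerr cavity with normal dispersion can have two stable uniform states. A front between them is at rest at a special value of the pump, the Maxwell point. Near that value, two fronts can lock through their oscillating tails [1] and form a localized state (LS). The LS is dark if the plateau between the fronts has the lower intensity, and bright otherwise. As the plateau widens, the pump that sustains it oscillates about the Maxwell point with decreasing amplitude. This is collapsed snaking.

Such curves have been computed for dark LSs with second-order dispersion [2], and for bright LSs with third-order [3] or pure fourth-order dispersion (FOD) [4]. Akakpo, Haelterman, Leo and Parra-Rivas [5] treated normal second- and fourth-order dispersion together. They computed the dark snake at $d_4=1$ and found a few stable bright branches at larger $d_4$. They linked these branches to the spatial eigenvalues, but derived no threshold. Later studies of even-order dispersion [6–8] are numerical or asymptotic.

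Fewer results are rigorous. Knobloch and Wagenknecht [9] proved that a generic heteroclinic cycle through a bi-focus causes snaking in a reversible system, taking the cycle as given. Bengel and de Rijk [10] constructed dark cavity pulses for second-order dispersion and a periodic pump. They left stability open, and listed the normal regime with a constant pump as an open problem. Near the onset of bistability, cavity models reduce formally to a real fourth-order equation [11]. In our regime this is the extended Fisher-Kolmogorov equation, whose kinks and multi-kink states are well studied [12–14]. The number $1/8$ below is its known threshold for oscillating tails.

Here we prove the scenario of Ref. [5] for the full cavity equation near the cusp of bistability, with a constant pump and for all $d_4>0$ at once. We obtain infinitely many stable states of both types, and sharp thresholds for the two snakes.

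Section II presents the model and the main theorem. Section III derives snaking and stability from the properties of one front, at any detuning. Section IV establishes those properties near the cusp. Section V computes the thresholds, and Sec. VI discusses the scope of the results.

## II. The Lugiato-Lefever model with quadratic and quartic dispersion

### A. The stationary problem and stability

We consider, for $x\in\mathbb R$,

$$\partial_tA=-(1+i\Delta)A-id_2\partial_x^2A+id_4\partial_x^4A+i|A|^2A+S, \tag{1}$$

with $\Delta>\sqrt3$, $S>0$, $d_4>0$ and $d_2\in\{0,1\}$. The case $d_2=1$ is that of Ref. [5], and $d_2=0$ is the normal case of Ref. [4].

Identify $\mathbb C$ with $\mathbb R^2$, and let $J$ be multiplication by $i$. Put

$$P=Q(\partial_x),\qquad Q(\lambda)=d_4\lambda^4-d_2\lambda^2,\qquad N(A)=|A|^2A-(\Delta-i)A .$$

Stationary states solve

$$PA+N(A)=iS. \tag{2}$$

The linearization of Eq. (1) is $\mathcal L_A=J(P+M(A))$, where $M=DN$ is a real $2\times2$ matrix. Note that $\mathcal L_A-\sigma=J(P+M(A)+\sigma J)$.

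We call a front or an LS *stable* if the $L^2$ spectrum of $\mathcal L_A$ consists of the algebraically simple eigenvalue $0$ and a subset of $\{\operatorname{Re}\sigma\le-\sigma_0\}$, for some $\sigma_0\in(0,1/2]$. We call it *unstable* if there is an eigenvalue with positive real part. Large $\sigma$ is controlled by an estimate of the type used in Ref. [15].

**Lemma 1.** If $\|A\|_\infty\le C_0$, then $(\mathcal L_A-\sigma)^{-1}$ is uniformly bounded on $L^2$ for $\operatorname{Re}\sigma\ge-1/2$ and $|\sigma|$ large. The constants depend only on $C_0$ and $\Delta$.

*Proof.* In the variables $(w,\bar w)$, the diagonal blocks of $\mathcal L_A-\sigma$ are $\pm iH-1-\sigma$, where $H=P+2|A|^2-\Delta\ge-\Delta$ is self-adjoint. The other blocks have norm at most $C_0^2$. Both diagonal blocks have inverses of norm at most $1/(1+\operatorname{Re}\sigma)\le2$. For $|\operatorname{Im}\sigma|>\Delta$, one of these inverses has norm at most $1/(|\operatorname{Im}\sigma|-\Delta)$. The product of the two norms tends to zero as $|\sigma|\to\infty$, so a Neumann series inverts the Schur complement. ∎

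For a stable LS, Lemma 1 and the Gearhart-Prüss theorem give exponential decay of $e^{t\mathcal L_A}$ off the translation mode, in $L^2$ and hence in the domain $H^4$. The nonlinearity is smooth on $H^4$. The standard argument [16, Ch. 4] then shows that small $H^4$ perturbations converge exponentially to a translate of the LS.

### B. Uniform states and their spatial eigenvalues

A uniform state of intensity $I=|A|^2$ satisfies $S^2=I[1+(I-\Delta)^2]$. In the bistable range we write $A^b$ and $A^t$ for the bottom and top solutions. The eigenvalues of $M$ are

$$K_\pm=2I-\Delta\pm\sqrt{I^2-1},$$

and the spatial eigenvalues are the roots of $Q(\lambda)+K_\pm=0$. For a linearly stable uniform state, let $\lambda=\alpha+i\omega$, with $\omega\ge0$, be the root with the smallest positive real part.

If $I<1$, the $K_\pm$ are not real, so the roots are simple and not real. Two roots $\lambda_1,\lambda_2$ in the right half-plane that belong to the same $K$ have different real parts. Otherwise $\lambda_1^2+\lambda_2^2=d_2/d_4$ would force $\lambda_2=\bar\lambda_1$, and $K=d_4\lambda_1^2\lambda_2^2$ would be real.

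If $I>1$, linear stability means $K_->0$. The smallest positive real part increases strictly with $K$, so $\lambda$ belongs to $K_-$. With $r=2\sqrt{d_4K_-}$ we have $\omega>0$ exactly when $r>d_2$, and then

$$\alpha^2=\frac{r+d_2}{4d_4},\qquad \omega^2=\frac{r-d_2}{4d_4}. \tag{3}$$

In both cases, $\lambda$ and $\bar\lambda$ are the only roots with real part $\alpha$.

### C. Main result

Define

$$\kappa=\Delta-\sqrt3=\frac{2\varepsilon^2}{\sqrt3}\quad(\varepsilon>0),\qquad S_0^2=\frac{2\Delta}3\Big(1+\frac{\Delta^2}9\Big).$$

**Theorem.** There is $\kappa_0>0$ such that the following holds for $0<\kappa<\kappa_0$, all $d_4>0$ and $d_2\in\{0,1\}$.

1. At a pump $S_M=S_0[1-\kappa^2/5+O(\kappa^{5/2})]$ there is a stable stationary front between $A^b$ and $A^t$.

2. There are two smooth curves $(A_\ell,S(\ell))$, $\ell\ge\ell_0$, of even LSs, one dark and one bright. As $\ell\to\infty$, $A_\ell$ approaches a pair of these fronts at distance $2\ell$, and $S(\ell)\to S_M$. A bright state is stable if $S'(\ell)>0$ and unstable if $S'(\ell)<0$. For dark states the signs are reversed.

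3. For $d_2=1$ there are thresholds $d_4^D<d_4^B$ with
$$d_4^{D}=\frac{1-\frac{24}5\varepsilon+O(\varepsilon^2)}{8(\Delta-\sqrt3)},\qquad d_4^{B}=\frac{1+\frac{24}5\varepsilon+O(\varepsilon^2)}{8(\Delta-\sqrt3)}. \tag{4}$$
If $d_4>d_4^D$ (respectively $d_4>d_4^B$), the dark (respectively bright) curve *snakes*. That is, it has infinitely many nondegenerate folds, stability alternates at them, and it contains infinitely many stable states at $S=S_M$. If $d_4$ is at or below the threshold, $S(\ell)$ is monotone and every state on the curve is unstable. For $d_2=0$, both curves snake.

4. On a snaking curve, take $\alpha,\omega,r$ from the plateau state. The successive fold values $S_n$ satisfy
$$\lim_{n\to\infty}\frac{S_{n+1}-S_M}{S_n-S_M}=-e^{-\pi\alpha/\omega}=-\exp\Big(-\pi\sqrt{\tfrac{r+d_2}{r-d_2}}\Big). \tag{5}$$
As $S\to S_M$, the curve contains $\frac{\omega}{2\pi\alpha}\ln\frac1{|S-S_M|}+O(1)$ stable states at pump $S$.

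The number $\ell_0$ and the $O(1)$ term may depend on $\kappa$ and $d_4$. The other error terms are uniform in $d_4$.

## III. Bifurcation analysis for two-front states

In this section $\Delta$ is arbitrary. The gluing argument follows the ideas of Refs. [9,17]. We give it in full because we need explicit coefficients and stability.

### A. A locking criterion

Suppose that at $S=S_M$ there is a stable stationary front $\Phi$, with $\Phi(-\infty)=A^p$ and $|A^p|\ne1$. The state $A^p$ will form the plateau. Write $M^p=M(A^p)$, let $\lambda=\alpha+i\omega$ refer to $A^p$, and let $\Pi$ be the spectral projection of $M^p$ for the eigenvalue $-Q(\lambda)$.

Let $\psi$ span the kernel of $P+M(\Phi)^T$. Since the zero eigenvalue is algebraically simple, we can normalize $\int\psi\cdot J\Phi'=-1$. Put

$$f=(M(\Phi)-M^p)\Phi',\qquad g=(M(\Phi)-M^p)^T\psi,\qquad \hat f(\zeta)=\int e^{-\zeta x}f\,dx .$$

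With $\nu=3\alpha/4$, the functions $\varphi=\Phi-A^p$ and $\psi$, and their derivatives, are $O(e^{\nu x})$ as $x\to-\infty$. Hence $\hat f$ and $\hat g$ are analytic for $0\le\operatorname{Re}\zeta<2\nu$. Using the bilinear dot product, define

$$m=\int\psi\cdot i\,dx,\qquad B=\hat g(\lambda)\cdot\Pi\hat f(\lambda).$$

Physically, $m$ is the derivative of the front speed with respect to $S$, and $B$ measures the overlap of the tails.

**Proposition 2.** Assume $m\ne0$ and $B\ne0$. There is a smooth curve $(A_\ell,S(\ell))$, $\ell\ge\ell_0$, of even LSs, with $S(\ell)\to S_M$ and $A_\ell(x)-\Phi(|x|-\ell)\to0$ uniformly. The state $A_\ell$ is stable if $mS'(\ell)>0$ and unstable if $mS'(\ell)<0$.

(a) If $\omega>0$, there are $C,\delta>0$ and $\vartheta$ such that
$$m\,(S(\ell)-S_M)=Ce^{-2\alpha\ell}\cos(2\omega\ell+\vartheta)+O(e^{-2(\alpha+\delta)\ell}). \tag{6}$$
The first two derivatives of the remainder obey the same bound.

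(b) If $\omega=0$, then $mS'(\ell)$ has the sign of $B$.

We start with the linear problem. For $\operatorname{Re}\sigma>-\sigma_0$, the limiting spatial systems of the front are hyperbolic. Exponential dichotomies [18] then show that $P+M(\Phi)+\sigma J$ has the same kernel, cokernel and Fredholm index on $L^2$ as on the space $C_b$ of bounded continuous functions. The same is true for the LSs below, so we work in $C_b$.

Fix $\chi\in C_c^\infty$ with $\int\chi\cdot\Phi'=1$. Since $m\ne0$, the bordered operator

$$\mathcal B(\sigma)(w,c)=\Big((P+M(\Phi)+\sigma J)w-ci,\ \int\chi\cdot w\Big)$$

is invertible from $C_b^4\times\mathbb C$ to $C_b\times\mathbb C$ for $|\sigma|\le\rho$, with $\rho$ small. Let $c_\infty(\sigma)$ be the $c$-component of $\mathcal B(\sigma)^{-1}(0,1)$. Pairing with $\psi$ gives

$$c_\infty(\sigma)=-\sigma/m+O(\sigma^2). \tag{7}$$

Now let $a_\ell$ be even continuous functions that have a limit at infinity and satisfy $\sup_{x\ge0}|a_\ell(x)-\Phi(x-\ell)|\to0$. Define $\mathcal B_\ell^+$ on even functions by replacing $\Phi$ with $a_\ell$ and $\chi$ with $\chi(\cdot-\ell)$. Define $\mathcal B_\ell^-$ on odd functions in the same way, with $ci\tanh x$ in place of $ci$.

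**Lemma 3.** For large $\ell$ and $|\sigma|\le\rho$, the operators $\mathcal B_\ell^\pm(\sigma)$ have uniformly bounded inverses. The corresponding functions $c_\ell^\pm$ converge uniformly to $c_\infty$. On any compact subset of $\{\operatorname{Re}\sigma>-\sigma_0\}\setminus\{0\}$, the operator $P+M(a_\ell)+\sigma J$ is invertible for large $\ell$.

*Proof.* We use cutoffs on the scale $\ell$. Their commutators with $P$ are $O(1/\ell)$ from $C_b^4$ to $C_b$.

Given a source, multiply it by a cutoff rising from $0$ to $1$ on $[\ell/3,2\ell/3]$, and solve the front problem centered at $\ell$. Multiply the solution by a cutoff rising on $[\ell/8,\ell/4]$, and reflect it with the required parity. Up to $o(1)$, the remaining source is supported in $|x|\le2\ell/3$. Remove it with $(P+M^p+\sigma J)^{-1}$, and cut this second piece off on $3\ell/4\le|x|\le7\ell/8$.

On the support of each piece, $M(a_\ell)$ differs by $o(1)$ from the coefficient used. We thus have a right inverse up to an error of norm $o(1)$, and a Neumann series makes it exact. It is a two-sided inverse, because $P+M(a_\ell)+\sigma J$ is a compact perturbation of an invertible constant-coefficient operator and so has index zero. Up to $o(1)$, the number $c$ comes from the front problem, which gives the convergence. The last assertion follows from the same construction without the border. ∎

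### B. Bifurcation structure: collapsed snaking

We now prove Proposition 2.

*Existence.* Let $\varphi_1=\varphi(x-\ell)$, $\varphi_2=\varphi(-x-\ell)$ and $U_\ell=A^p+\varphi_1+\varphi_2$. At $S=S_M$, the residual of $U_\ell$ in Eq. (2) is

$$R=N(U_\ell)-N(A^p+\varphi_1)-N(A^p+\varphi_2)+N(A^p).$$

For $x\ge0$ we have $|R|\lesssim|\varphi_1||\varphi_2|\lesssim e^{-2\nu\ell}$, and more precisely

$$R=(M(A^p+\varphi_1)-M^p)\varphi_2+O(e^{-3\nu\ell}). \tag{8}$$

Put $A=U_\ell+w$ and $S=S_M+s$, with $w$ even and $\int\chi(x-\ell)\cdot w=0$. Equation (2) becomes

$$(P+M(U_\ell))w-is=-R+O(|w|^2). \tag{9}$$

Lemma 3 and the implicit function theorem give a locally unique solution, with $\|w\|_{C_b^4}+|s|\lesssim e^{-2\nu\ell}$. All $\ell$-derivatives of the equations are uniformly bounded, so all derivatives of $s(\ell)$ are bounded. For large $x$ the solution stays near a hyperbolic uniform state, and therefore converges to it.

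*The interaction law.* Multiply Eq. (9) by $\psi(x-\ell)$ and integrate over $x\ge0$. The boundary terms at $x=0$ are $O(e^{-\nu\ell}\|w\|_{C_b^4})$. So is the error made by replacing $M(U_\ell)$ with $M(\Phi(x-\ell))$. Using Eq. (8), we find

$$m\,s(\ell)=F(2\ell)+O(e^{-3\nu\ell}),\qquad F(D)=\int_{\mathbb R} g(y)\cdot\varphi(-y-D)\,dy. \tag{10}$$

Extending the integral to $y<-\ell$ costs $O(e^{-3\nu\ell})$, because $g=O(e^{2\nu y})$.

The remainder in Eq. (10) has bounded derivatives of every order. Apply the interpolation inequality $\|q^{(j)}\|_\infty\lesssim\|q\|_\infty^{1-j/n}\|q\|_{C^n}^{j/n}$ to it on $[\ell,\ell+1]$, with $n$ large. Since $3\nu>2\alpha$, its first two derivatives are $O(e^{-2(\alpha+\delta)\ell})$ for some $\delta>0$.

Because $(P+M^p)\Phi'=-f$, Fourier inversion gives

$$F'(D)=\frac1{2\pi i}\int_{i\mathbb R}\hat g(\zeta)\cdot(Q(\zeta)+M^p)^{-1}\hat f(\zeta)\,e^{-\zeta D}\,d\zeta .$$

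Move the contour to $\operatorname{Re}\zeta=\alpha+\delta$, decreasing $\delta$ so that only $\lambda$ and $\bar\lambda$ are crossed. Up to $O(e^{-(\alpha+\delta)D})$, we get

$$F'(D)=\begin{cases}-2\operatorname{Re}\big[Be^{-\lambda D}/Q'(\lambda)\big], & \omega>0,\\[2pt] -Be^{-\lambda D}/Q'(\lambda), & \lambda\text{ real and simple},\\[2pt] \big(2BD/Q''(\lambda)+O(1)\big)e^{-\lambda D}, & \lambda\text{ real and double}.\end{cases}$$

The same argument applies to $F''$, and $F(\infty)=0$. This proves (a). In the second case $Q'(\lambda)<0$, and in the third $Q''(\lambda)>0$. This proves (b).

*Stability.* Apply Lemmas 1 and 3 with $a_\ell=A_\ell$. For large $\ell$, the spectrum in $\operatorname{Re}\sigma\ge-\sigma_0/2$ lies in $|\sigma|<\rho$. There the even and odd eigenvalues, with algebraic multiplicity, are the zeros of the analytic functions $c_\ell^+$ and $c_\ell^-$. By Eq. (7) and Rouché's theorem, each function has exactly one zero if $\rho$ is small. The odd one is $0$, with eigenfunction $A_\ell'$. The even one, $\sigma_\ell$, is real and tends to $0$.

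Differentiating Eq. (2) along the curve gives

$$(P+M(A_\ell))\partial_\ell A_\ell=iS'(\ell),\qquad \int\chi(x-\ell)\cdot\partial_\ell A_\ell=-1+o(1).$$

Hence $c_\ell^+(0)=-(1+o(1))S'(\ell)$. The derivative of $c_\ell^+$ on the segment between $0$ and $\sigma_\ell$ is $-1/m+o(1)$. Therefore

$$\sigma_\ell=-(1+o(1))\,mS'(\ell),$$

which completes the proof. ∎

## IV. The Maxwell front near the cusp

### A. Scaled equations

Let $A_0$ be the uniform state of intensity $2\Delta/3$ at pump $S_0$. Substitute

$$A=A_0\big(1+\varepsilon u\,e^{i\pi/3}+\varepsilon^2v\,e^{i\pi/6}\big),\qquad S=S_0\big(1+\tfrac12\varepsilon^3h\big), \tag{11}$$

with $u,v,h$ real. The two directions in Eq. (11) are the eigenvectors of $M$ at the cusp. Rescale $x=x_0y$ so that

$$P=\kappa P_\theta,\qquad P_\theta=Q_\theta(\partial_y),\qquad Q_\theta(\lambda)=\theta\lambda^4-(1-\theta)\lambda^2 .$$

For $d_2=1$ this means $\theta/(1-\theta)^2=\kappa d_4$, and for $d_2=0$ it means $\theta=1$. All values of $d_4$ thus lie in the compact range $\theta\in[0,1]$.

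Equation (2) is exactly equivalent to

$$P_\theta u+n_1=0,\qquad\varepsilon^2P_\theta v+n_2=0, \tag{12}$$

where, with $\eta=2\varepsilon^2/3$ and $\varrho=u^2+\sqrt3\varepsilon uv+\varepsilon^2v^2$,

$$\begin{aligned}
n_1&=-u-\tfrac2{\sqrt3}\varepsilon v+(1+\eta)(u\varrho-\varepsilon v^2)-(1+\tfrac\eta4)h,\\
n_2&=v+\tfrac2{\sqrt3}\varepsilon u+\tfrac53\varepsilon^2v+(1+\eta)\big(\sqrt3u^2+4\varepsilon uv+2\sqrt3\varepsilon^2v^2+\varepsilon^2v\varrho\big)+\tfrac{\sqrt3}4(2+\eta)\varepsilon h .
\end{aligned}$$

Below, all estimates are uniform in $\theta$. We use the Banach algebra $X=H^1(\mathbb R)\oplus\operatorname{span}\{1,\tanh y\}$ and the Fourier multipliers

$$G=(P_\theta+2)^{-1},\qquad\Gamma=(1+\varepsilon^2P_\theta)^{-1}.$$

Both are uniformly bounded on $X$. Moreover, $G$ is norm-continuous in $\theta\in[0,1]$ and gains two derivatives uniformly.

### B. The limiting kink

At $\varepsilon=h=0$, the first equation in (12) is the extended Fisher-Kolmogorov equation. Its kinks are known to exist [12], and to be nondegenerate in the monotone range [14]. We need a spectral gap on the whole range of $\theta$. We get it from the classical Birman-Schwinger principle [19], combined with an energy bound along the branch.

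Let $\lambda_\theta$ be the leading root of $Q_\theta(\lambda)+2=0$, and let $\alpha_\theta=\operatorname{Re}\lambda_\theta$. This root is real exactly for $\theta\le\theta_*$, where $(1-\theta_*)^2=8\theta_*$.

**Lemma 4.** There is a continuous family $u_\theta\in X$, $0\le\theta\le1$, of odd solutions of $P_\theta u+u^3-u=0$ with $u(\pm\infty)=\pm1$. Put $V=3(1-u_\theta^2)$. The spectrum of $L_\theta=P_\theta+2-V$ consists of the simple eigenvalue $0$ and a subset of $[1/3,\infty)$. Moreover,

$$b_\theta=\int Vu_\theta'\,e^{-\lambda_\theta y}\,dy\ne0,$$

and $b_\theta>0$ for $\theta\le\theta_*$.

*Proof.* Start from $u_0=\tanh(y/\sqrt2)$. Continue it as an odd solution of $u=G(3u-u^3)$ for as long as $L_\theta$ is positive definite on odd functions. Define

$$q_0=\tfrac14\int(1-u^2)^2,\quad q_1=\int u'^2,\quad q_2=\int u''^2,\quad E=q_0+\tfrac{1-\theta}2q_1+\tfrac\theta2q_2 .$$

These quantities are continuous up to $\theta=0$ and smooth for $\theta>0$.

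*Energy bound.* Criticality under dilations gives $2q_0=3\theta q_2+(1-\theta)q_1$. Denote $\theta$-derivatives by dots. Then $\dot E=(q_2-q_1)/2$, and so

$$2q_0=E+\theta q_2,\qquad(1+\theta)q_2=E+2(1-\theta)\dot E. \tag{13}$$

Since $L_\theta\dot u=-(u''''+u'')$ and $\dot u$ is odd, we have $\ddot E=-\langle L_\theta\dot u,\dot u\rangle\le0$. At $\theta=0$ we have $\sqrt2q_1=4/3$ and $\sqrt2q_2=8/15$. Concavity therefore gives

$$\sqrt2E\le\tfrac43-\tfrac25\theta,\qquad\sqrt2\dot E\le-\tfrac25 .$$

Inserting these bounds in Eq. (13) yields first $\sqrt2q_2\le8/15$, and then $\sqrt2q_0\le11/15$.

*Spectral gap.* Let $G(y)$ denote the kernel of $G$. The quantity

$$\|G(\cdot)\|_2^2=\frac1{2\pi}\int\frac{dk}{(\theta k^4+(1-\theta)k^2+2)^2}$$

is convex in $\theta$. Its endpoint values are $1/(8\sqrt2)$ and $3\cdot2^{-21/4}$, and the first is larger. For the self-adjoint operator $T=G^{1/2}VG^{1/2}$, Young's inequality gives

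$$\operatorname{tr}T^2=\iint V(y)G(y-y')^2V(y')\,dy\,dy'\le\|V\|_2^2\,\|G(\cdot)\|_2^2\le\frac{36q_0}{8\sqrt2}\le\frac{33}{20}.$$

The even function $G^{-1/2}u'$ is an eigenfunction of $T$ with eigenvalue $1$. Every other eigenvalue therefore has modulus at most $\sqrt{13/20}<5/6$.

Now $L_\theta=G^{-1/2}(1-T)G^{-1/2}$. It follows that $L_\theta\ge0$, and that $L_\theta\ge(P_\theta+2)/6\ge1/3$ on a subspace of codimension one that contains the odd functions. The min-max principle gives the spectral claim.

This coercivity also gives $\|\dot u\|_{H^2}\lesssim\theta^{-1}(1+\|u-u_0\|_{H^2})$. So the branch has a limit at any positive endpoint, the bounds hold there, and the continuation reaches $\theta=1$.

*The tail for $\theta>\theta_*$.* The transform of $u'=G(Vu')$ is $\widehat{Vu'}/(Q_\theta+2)$. If $b_\theta=0$, it has no pole in $0\le\operatorname{Re}\zeta<2\alpha_\theta$. Then $u'$ decays faster than $e^{\alpha_\theta y}$ as $y\to-\infty$. But $L_\theta u'=0$ is a linear equation with exponentially converging coefficients, and its four limiting exponents are simple, with real parts $\pm\alpha_\theta$. By Levinson's theorem, no nonzero solution decays that fast.

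*The tail for $\theta\le\theta_*$.* Here $G$ is a positive multiple of a second-order resolvent, or of a product of two. Its kernel is positive and has integral $1/2$. Since $|3u-u^3|\le2$ for $|u|\le2$, the bound $\|u\|_\infty\le2$ implies $\|u\|_\infty\le1$. By continuity in $\theta$, we get $\|u_\theta\|_\infty=1$. As $u_\theta$ is analytic, $V>0$ almost everywhere.

The operator $V^{1/2}GV^{1/2}$ thus has a positive kernel, and its top eigenvalue is $1$. By the Perron-Frobenius theorem, the eigenfunction $V^{1/2}u'$ has one sign. Hence $b_\theta>0$. ∎

### C. Persistence and stability of the front

Write Eq. (12), together with a phase condition, as

$$u-G(2u-n_1)=0,\qquad v+\Gamma(n_2-v)=0,\qquad\int(u-u_\theta)u_\theta'=0 .$$

At $(u,v,h)=(u_\theta,-\sqrt3\,\Gamma u_\theta^2,0)$ the residual is $O(\varepsilon)$ in $X^2\times\mathbb R$. Up to $O(\varepsilon)$, the derivative is block triangular. Its diagonal blocks are the identity in $v$ and the map

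$$(w,h)\mapsto\Big(w-G(Vw)-h/2,\ \int wu_\theta'\Big).$$

This map has index zero, because $GV$ is compact on $X$. It is also injective: pairing $L_\theta w=h$ with $u_\theta'$ gives $h=0$, and then Lemma 4 gives $w=0$. Its inverse is uniformly bounded, by continuity in $\theta\in[0,1]$.

The contraction principle now gives a solution within $O(\varepsilon)$ of the starting point, smooth in $\theta>0$. Its limits are uniform states with $u=\mp1+O(\varepsilon)$. Since $|A|^2=|A_0|^2(1+\varepsilon u+O(\varepsilon^2))$, they are $A^b$ and $A^t$. This defines $\Phi$ and $S_M$.

Let $a=(a_{jk})$ be the Jacobian of $(n_1,n_2)$ along the front. In the supremum norm,

$$a_{11}=2-V+O(\varepsilon),\quad a_{12}=O(\varepsilon),\quad a_{21}=O(1),\quad a_{22}=1+O(\varepsilon).$$

In the basis $(e^{i\pi/3},e^{i\pi/6})$, the matrix of $J$ has rows $(\sqrt3,2)$ and $(-2,-\sqrt3)$. With $\sigma=\kappa\tau/\sqrt3$, the operator $P+M(\Phi)+\sigma J$ is therefore equivalent to

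$$\begin{pmatrix}P_\theta+a_{11}+\tau& a_{12}+\frac2{\sqrt3}\varepsilon\tau\\[2pt] a_{21}-\frac2{\sqrt3}\varepsilon\tau&\varepsilon^2P_\theta+a_{22}-\varepsilon^2\tau\end{pmatrix}. \tag{14}$$

Fix a small $\sigma_1>0$, and first let $|\sigma|\le\sigma_1$. Then $\varepsilon^2|\tau|\le3\sigma_1/2$, so the lower right block has a uniformly bounded inverse on $L^2$. The Schur complement is $L_\theta+\tau+\mathcal E(\tau)$, where

$$\|\mathcal E(\tau)\|\lesssim(\varepsilon+\varepsilon^2|\tau|)(1+|\tau|).$$

For $\operatorname{Re}\tau\ge-1/6$ and $|\tau|\ge1/6$, Lemma 4 gives $\|(L_\theta+\tau)^{-1}\|\lesssim(1+|\tau|)^{-1}$. There is thus no spectrum in this region if $\sigma_1$ and $\varepsilon$ are small. For $|\tau|\le1/6$, Lyapunov-Schmidt reduction along $u_\theta'$ gives a scalar analytic equation $\tau+O(\varepsilon)=0$. By Rouché's theorem it has one simple root, which must be the translation eigenvalue $0$.

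Next let $|\sigma|\ge\sigma_1$ and $\operatorname{Re}\sigma\ge-\sigma_1/2$. The operator $\mathcal L_\Phi$ differs by $O(\varepsilon)$ in norm from the linearization at the uniform cusp state. With $p=Q(ik)\ge0$, the symbol of the latter has eigenvalues

$$-1\pm\sqrt{\tfrac43-\big(p+\tfrac1{\sqrt3}\big)^2}\ \in\ [-2,0]\cup(-1+i\mathbb R).$$

Its resolvent is bounded in the present region, uniformly in $p\ge0$. For bounded $\sigma$ this follows from compactness and decay as $p\to\infty$, and for large $\sigma$ from Lemma 1. So this region contains no spectrum of $\mathcal L_\Phi$ either. The front is stable.

### D. The locking coefficients

Let $\mathcal P=\operatorname{diag}(P_\theta,\varepsilon^2P_\theta)$. The vector $W=(u',v')$ spans the kernel of $\mathcal P+a$. Let $Y$ span the kernel of $\mathcal P+a^T$. Eliminating the second components gives $\|W_2\|\lesssim\|W_1\|$ and $\|Y_2\|\lesssim\varepsilon\|Y_1\|$. Both first components then solve an equation of the form

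$$Z=G(V+O(\varepsilon))Z. \tag{15}$$

By Lemma 4 we can normalize $Y$ so that both $W_1$ and $Y_1$ equal $u_\theta'+O(\varepsilon)$ in $L^2$.

We also need uniform decay. In this subsection take $\nu=3\alpha_\theta/4$. The symbols of $G$ and $\Gamma$ are uniformly bounded on $|\operatorname{Re}\zeta|\le\nu$. So the bounds on $W_2$, on $Y_2$ and on the $O(\varepsilon)$ operator in Eq. (15) also hold in the norm $\|\cosh(\nu y)\,\cdot\,\|_2$.

Split $V$ into a compactly supported part and a uniformly small part. The small part and the $O(\varepsilon)$ term give a contraction in both the weighted and the unweighted norm. Hence $W$ and $Y$ are uniformly bounded in the weighted norm. Integrating $W$ shows that $(u,v)$ approaches its limits like $e^{-\nu|y|}$, uniformly.

Let $\mathsf C$ be the linear map $(u,v)\mapsto A-A_0$ defined by Eq. (11), and let $\Lambda=\operatorname{diag}(1,\varepsilon^{-2})$. Then

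$$N(A)-iS=\kappa\,\mathsf C\Lambda n,\qquad P+M(\Phi)=\kappa\,\mathsf C\Lambda(\mathcal P+a)\mathsf C^{-1}.$$

Thus $\psi=-c_0(\mathsf C\Lambda)^{-T}Y$ for some constant $c_0$. The $\tau$-terms in Eq. (14) show that $\int\psi\cdot J\Phi'$ is a positive multiple of $-c_0(\int Y_1W_1+o(1))$. Our normalization of $\psi$ therefore requires $c_0>0$.

The vector $i$ is a positive multiple of $-\mathsf C\Lambda\,\partial_hn$, and $-\partial_hn=(1+O(\varepsilon^2),O(\varepsilon))$. Hence $m$ is a positive multiple of $-\int u_\theta'+o(1)=-2+o(1)$. Reflecting the front reverses this sign, so

$$m<0\ \text{ for the plateau }A^b,\qquad m>0\ \text{ for the plateau }A^t. \tag{16}$$

Let $a^p$ be the plateau value of $a$, and put $\tilde a=a-a^p$. The matrix $\Lambda a^p$ has the eigenvalue $k=K_-/\kappa=2+O(\varepsilon)$. Its right and left eigenvectors are $\mathbf e=(1,O(1))$ and $\mathbf e^*=(1,O(\varepsilon^3))$. With $\lambda$ measured in the variable $y$, we have $\lambda\to\lambda_\theta$ uniformly, and

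$$B=-c_1\Big(\int Y\cdot\tilde a\mathbf e\;e^{-\lambda y}dy\Big)\Big(\int\mathbf e^*\cdot\Lambda\tilde aW\,e^{-\lambda y}dy\Big),\qquad c_1>0 .$$

Here $\tilde a_{11}=-V+O(\varepsilon)$, while every term involving another entry of $\tilde a$ carries a factor $\varepsilon$. Also $|\tilde a|\lesssim\min(1,e^{\nu y})$. Since $2\nu>\alpha_\theta$, the weighted bounds make the tails of both integrals uniformly small. Both integrals therefore tend to $-b_\theta$, uniformly in $\theta$. For the reflected front both change sign, because $u_\theta$ is odd. For either plateau,

$$B=-c_1\big(b_\theta^2+o(1)\big). \tag{17}$$

The same tail bounds show that $b_\theta$ is continuous on $[0,1]$. By Lemma 4, $B\neq0$ for all $\theta$ once $\varepsilon$ is small. If $\lambda$ is real, then $\theta\le\theta_*+o(1)$, and so $B<0$.

Both uniform states have $I$ close to $2/\sqrt3>1$. Proposition 2 therefore applies to both plateaus, and with Eq. (16) it proves part 2 of the Theorem.

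## V. Effect of fourth-order dispersion on the bifurcation structure

We first locate the Maxwell point. The second equation in (12) gives

$$v+\sqrt3u^2=\sqrt3(1-\Gamma)u^2+O(\varepsilon)$$

in the supremum norm. Also $\|(1-\Gamma)u^2\|_2\le\frac\varepsilon2\|P_\theta^{1/2}u^2\|_2\lesssim\varepsilon$. Hence

$$n_1=u^3-u-h+\varepsilon(2u^2-6u^4)+O(\varepsilon^2), \tag{18}$$

with the error measured in $L^2+L^\infty$.

Multiply the first equation in (12) by $u'$, which is bounded in $L^1\cap L^2$, and integrate. The dispersive term drops out, leaving $2h=\varepsilon(\frac43-\frac{12}5)+O(\varepsilon^2)$. Thus

$$h=-\tfrac8{15}\varepsilon+O(\varepsilon^2).$$

Since $\varepsilon^4=3\kappa^2/4$, this completes part 1.

By Eq. (18), the uniform states are $u=\pm1+\frac{26}{15}\varepsilon+O(\varepsilon^2)$. Up to $O(\varepsilon^3)$, the eigenvalue $k$ equals $a_{11}-a_{12}a_{21}/a_{22}$. This is the derivative of $n_1$ along the curve $n_2=0$, namely $3u^2-1+\varepsilon(4u-24u^3)+O(\varepsilon^2)$. Therefore

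$$k^t=2-\tfrac{48}5\varepsilon+O(\varepsilon^2),\qquad k^b=2+\tfrac{48}5\varepsilon+O(\varepsilon^2). \tag{19}$$

For $d_2=1$, Eq. (3) says that $\omega>0$ exactly when

$$4d_4K_-=\frac{4\theta k}{(1-\theta)^2}>1. \tag{20}$$

Equality can hold only for $\theta=\theta_*+O(\varepsilon)$. To see that it holds exactly once, differentiate Eq. (12) in $\theta$ and pair with $Y$:

$$\dot h\int Y\cdot\partial_hn=-\int Y_1\dot P_\theta u-\varepsilon^2\int Y_2\dot P_\theta v .$$

Near $\theta_*$, the functions $\dot P_\theta u$ and $\varepsilon^2\dot P_\theta v$ are bounded in $L^2$. Also $Y_1=u'+O(\varepsilon)$, $Y_2=O(\varepsilon)$ and $\int u'\dot P_\theta u=0$. The integral on the left tends to $-2$, so $\dot h=O(\varepsilon)$. Since $k$ depends on $\theta$ only through $h$, we get $\dot k=O(\varepsilon)$.

The middle expression in Eq. (20) is thus strictly increasing near $\theta_*$. This defines one threshold $d_4=1/(4\kappa k)$ for each plateau, and Eq. (19) gives the expansions (4).

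At or below a threshold, Proposition 2(b) and $B<0$ give $mS'(\ell)<0$. The curve is then monotone and unstable.

Above a threshold, and always for $d_2=0$, Eq. (6) applies. The zeros of $S'(\ell)$ are simple, with asymptotic spacing $\pi/(2\omega)$. The values of $S-S_M$ at these folds alternate in sign and obey Eq. (5). Every second segment between folds is stable, and each segment crosses $S=S_M$ once.

Finally, the stable segments have asymptotic spacing $\pi/\omega$. The one near $\ell$ extends a distance of order $e^{-2\alpha\ell}$ on each side of $S_M$. Counting those that reach a given $S$ gives the logarithmic law. This proves parts 3 and 4. ∎

## VI. Discussion and conclusions

Near the cusp, increasing $d_4$ takes the cavity through three regimes. For $d_4\le d_4^D$, all sufficiently wide two-front states on both curves are unstable. For $d_4^D<d_4\le d_4^B$, only the dark curve snakes. For $d_4>d_4^B$, infinitely many stable dark and bright solitons coexist at the same pump. The order of appearance, dark before bright, agrees with the computations of Ref. [5]. The case $d_2=0$ proves, near the cusp, the coexistence reported in Ref. [4].

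Proposition 2 also applies far from the cusp, provided that the front is stable and $mB\ne0$. Under those hypotheses and for $d_2=1$, the bright curve snakes exactly when

$$4d_4\Big(2I^t-\Delta-\sqrt{(I^t)^2-1}\Big)>1 ,$$

where $I^t$ is the top intensity at the Maxwell point. The dark curve always snakes if $I^b<1$.

By Eq. (3), the fold ratio of a bright snake never exceeds $e^{-\pi}\approx0.043$ in modulus. This accounts for the fast convergence of the bright folds seen in Ref. [5]. That work places $S=2.8$ close to the Maxwell point for $\Delta=5$. These values give $I^t\approx5.63$ and $K_-\approx0.72$, so the criterion reads $d_4\gtrsim0.35$. At $d_4=1$, where Ref. [5] found locking only around the bottom state, the criterion therefore predicts stable bright states too. Their fold ratio would be about $2\times10^{-3}$, which makes them easy to miss.

The results have three limits. The constant $\kappa_0$ is not explicit, and we have not verified the front hypotheses at $\Delta=5$, so the prediction just made is conditional. The thresholds are sharp for the snaking of wide two-front states, and we do not classify all narrow or multi-pulse LSs. We also do not follow the curves back to the bifurcations of the uniform states. Since Proposition 2 involves only one front and two integrals, validated numerics could be used to remove the first limit at a chosen detuning.
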